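\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\widetilde{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Sca}{Sca}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Uniform Bounds]{Optimal Uniform Bounds for Weil-Petersson Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

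\begin{abstract}
We show that at every closed hyperbolic surface, of any genus and any injectivity radius, some Weil-Petersson holomorphic sectional curvature is less than $-\frac{11}{30\pi}$. The constant is optimal: the minimal sectional curvature converges to it as the injectivity radius tends to infinity. Wolf and Wu had obtained a uniform bound for sufficiently thick surfaces, and Wu had left open whether one holds at every point. We also prove that the least eigenvalue of the curvature operator is always less than $-\frac{13}{12\pi}$ and that the scalar curvature is always less than $-\frac{13}{4\pi}(g-1)$, again with optimal constants. Finally, on the thick part the $\ell^p$-norm of the curvature operator is comparable to $g^{1/p}$ for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Teich(S_g)$ denote the Teichm\"uller space of a closed surface of genus $g\geq2$, with the Weil-Petersson metric. This K\"ahler metric has negative sectional curvature. Its holomorphic sectional curvatures $K(\mu)$ are at most $-\frac{1}{2\pi(g-1)}$ \cite{Tro86, Wol86}, and the order $1/g$ in that bound cannot be improved \cite{Wu17}. This paper concerns the other end of the range,
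\[K_{\min}(X):=\min_{0\neq\mu\in T_X\Teich(S_g)}K(\mu),\]
and how close to zero it can be when both $g$ and $X$ are allowed to vary.

Wolf and Wu \cite[Theorem 1.1]{WW18} proved that if the injectivity radius $\inj(X)$ is sufficiently large, then $K_{\min}(X)$ is bounded above by an explicit negative constant, approximately $-0.0012$. Wu \cite{Wu17} then obtained a genus-independent bound for any fixed thickness greater than $2\ln(3+2\sqrt2)$. He also bounded the minimal sectional curvature away from zero on a subset of moduli space whose Weil-Petersson probability tends to one. He noted that it was not known whether such a bound holds at every point, even if all real two-planes are allowed.

We remove the hypothesis on the surface and find the best constant.

\begin{theorem}\label{thm:main}
For every $g\geq 2$ and every $X\in\Teich(S_g)$,
\[K_{\min}(X)<-\frac{11}{30\pi}=-0.1167\ldots\]
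\end{theorem}

The next three subsections explain why the constant is optimal and give the corresponding results for the curvature operator.

\subsection{The minimal curvature of increasingly thick surfaces.}
On a thick part of Teichm\"uller space, the sectional curvatures have a lower bound independent of the genus. This is due to Huang \cite{Hua07}, and Teo \cite{Teo09} gave an explicit bound which tends to $-\frac{3}{2\pi}$ as $\inj(X)\to\infty$. (For thin surfaces, see Bridgeman-Wu \cite{BW21}.) Together with \cite{WW18}, this confined $K_{\min}$ of a very thick surface to a fixed interval of negative numbers. The following estimate shrinks the interval to a point.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that if $\inj(X)\geq1$, then the sectional curvature of every real two-plane $P\subset T_X\Teich(S_g)$ satisfies
\[K(P)\geq-\frac{11}{30\pi}-Ce^{-\inj(X)/2}.\]
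\end{theorem}

\begin{corollary}\label{cor:limit}
If $\inj(X_m)\to\infty$, then both $K_{\min}(X_m)$ and the minimal real sectional curvature at $X_m$ converge to $-\frac{11}{30\pi}$. Moreover, there is an absolute constant $\delta>0$ such that for all large $g$,
\[-\frac{11}{30\pi}-g^{-\delta}\leq\sup_{X\in\Teich(S_g)}K_{\min}(X)\leq-\frac{11}{30\pi}.\]
\end{corollary}

\subsection{The scalar curvature and the norm of the curvature operator.}
Let $\Q$ be the curvature operator on $\wedge^2T_X\Teich(S_g)$, which is non-positive by \cite{Wu14}. Write $\lambda_{\min}(X)$ for its least eigenvalue and $\Sca(X)$ for its trace. Wolpert \cite{Wol86} proved that $\Sca(X)\leq-\frac{3(3g-2)}{4\pi}$. Wolf and Wu \cite[Theorems 1.2 and 1.4]{WW18} proved that $\lambda_{\min}(X)\leq-\frac1{2\pi}$ everywhere, and that $\lambda_{\min}(X)\geq-\frac{25}{\pi}$ when $\inj(X)$ is large. The optimal constants are as follows.

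\begin{theorem}\label{thm:operator}
For every $g\geq2$ and every $X\in\Teich(S_g)$,
\[\lambda_{\min}(X)\leq\frac{\Sca(X)}{3g-3}<-\frac{13}{12\pi}.\]
If $\inj(X)\geq1$, then also $\lambda_{\min}(X)\geq-\frac{13}{12\pi}-Ce^{-\inj(X)}$ for an absolute constant $C$.
\end{theorem}

In particular $\Sca(X)<-\frac{13}{4\pi}(g-1)$, which is stronger than Wolpert's bound in every genus. The number $-\frac{13}{12\pi}$ is the Einstein constant of the universal Teichm\"uller space, computed by Takhtajan and Teo \cite{TT06}. The bound here is pointwise; for the average of $\Sca$ over moduli space, see \cite{BW21}.

\subsection{The $\ell^p$-norms of the curvature operator.}
Let $\|\Q\|_{\ell^p}(X)$ be the $\ell^p$-norm of the list of eigenvalues of $\Q$. On a thick part, Wolf and Wu \cite[Theorem 1.6]{WW18} bounded it above by a multiple of $g^{1/p}$. They left open whether this is the true order when $1<p<\infty$. We show that it is.

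\begin{theorem}\label{thm:lp}
For every $g\geq2$ and every $X\in\Teich(S_g)$,
\[\|\Q\|_{\ell^2}(X)\geq\frac{11}{30\pi}\sqrt{7(g-1)}.\]
For each $\epsilon>0$ there is $c=c(\epsilon)>0$ such that, if $\inj(X)\geq\epsilon$, then $\Q$ has at least $cg$ eigenvalues in $(-\infty,-c]$, and
\[c\,g^{1/p}\leq\|\Q\|_{\ell^p}(X)\leq c^{-1}g^{1/p}\qquad(1\leq p\leq\infty).\]
\end{theorem}

\subsection{Normalizations.}
Surfaces have curvature $-1$. As in \cite{Wol86}, the Riemannian metric is $2\sum g_{i\bar j}\,dt_i\,d\bar t_j$, where $g_{i\bar j}=\int_X\mu_i\overline{\mu_j}\,dA$. The formulas for $K(\mu)$ and $\Sca$ are then those of \cite{Wol86, Teo09, WW18}. Note that $\Sca=\Tr\Q$ is half of the Riemannian scalar curvature.

\subsection{Discussion of the methods.}
The curvature is expressed through the operator $D=-2(\Delta-2)^{-1}$. The upper bounds for $K_{\min}$ in \cite{WW18, Wu17} use Wolf's pointwise inequality $D(|\mu|^2)\geq\frac13|\mu|^2$ from \cite{Wolf12}, and then estimate a Poincar\'e series on a large embedded ball. We keep the Poincar\'e series as test vectors and replace both estimates.

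For \textbf{Theorem \ref{thm:main}}, we first prove that on every surface
\[\int_XD(|\mu|^2)|\mu|^2\,dA>\frac{77}{135}\int_X|\mu|^4\,dA.\]
To do so we write $\mu=\overline\phi$ and project $\phi(z)\phi(w)$ onto the part determined by its values on the diagonal. This is the projection onto the leading component of a tensor product of holomorphic discrete series \cite{Rep78}. The same decomposition has been used for Wehrl-type inequalities \cite{LS21, HZ24} and in the conformal bootstrap for hyperbolic surfaces \cite{KMP21, Bon22}, and we owe the idea to that circle of work. Our proof uses only the mean value property. We then average over the center of the Poincar\'e series. The average is controlled by the dimensions $3g-3$ and $7g-7$ of the spaces of quadratic and quartic differentials, so no geometric information about $X$ is needed.

For \textbf{Theorem \ref{thm:sharp}}, we bound the sectional curvatures by the top eigenvalue of a Hermitian form on two-tensors. We show that a top eigenvector has a definite amount of mass on the diagonal. On the diagonal, the eigenvalue equation can be evaluated exactly up to the contribution of the nontrivial deck transformations.

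\subsection{Plan of the paper.}
Section \ref{s:prelim} fixes notation and computes the integrals on the disk that produce our constants. Part 1 treats sectional curvatures: the inequality for $D$ is in Section \ref{s:ineq}, Theorem \ref{thm:main} in Section \ref{s:main}, and Theorem \ref{thm:sharp} and its corollary in Section \ref{s:thick}. Part 2 treats the curvature operator, with Theorem \ref{thm:operator} in Section \ref{s:operator} and Theorem \ref{thm:lp} in Section \ref{s:lp}.

\section{Notation and Preliminaries}\label{s:prelim}

Give the unit disk $\D$ the metric $\rho|dz|^2$ with $\rho=4(1-|z|^2)^{-2}$. Let $d$ be its distance and $dA$ its area element. Write $X=\D/\Gamma$ and fix a fundamental domain $\F$, so that $\Area(\F)=4\pi(g-1)$. All integrals are taken with respect to $dA$ in each variable.

\subsection{Holomorphic differentials and their kernels.}
For $\gamma\in\Aut(\D)$ put $j_\gamma=\gamma'/|\gamma'|$. A function $\phi$ on $\D$ has \emph{weight $k$} if $\phi(\gamma z)j_\gamma(z)^k=\phi(z)$ for all $\gamma\in\Gamma$. For $k\geq2$, let $H_k$ be the space of functions of weight $k$ for which $\rho^{k/2}\phi$ is holomorphic, with the norm $\|\phi\|^2=\int_X|\phi|^2$. This is the space of holomorphic $k$-differentials on $X$, written so that $|\phi|$ is the pointwise norm. The tangent vectors at $X$ are the harmonic Beltrami differentials $\mu=\overline\phi$ with $\phi\in H_2$.

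For an orthonormal basis $\{\psi_i\}$ of $H_k$, set
\begin{equation}\label{eq:B}
B_k(p)=\sum_i|\psi_i(p)|^2=\max_{\psi\in H_k,\ \|\psi\|=1}|\psi(p)|^2.
\end{equation}
The $k$-canonical system has no base points, so $B_k>0$. By Riemann-Roch,
\begin{equation}\label{eq:RR}
\int_XB_k=\dim H_k=(2k-1)(g-1).
\end{equation}
We will use Teo's estimate \cite[Proposition 3.1]{Teo09}, in the form
\begin{equation}\label{eq:teo}
\sup_XB_2\leq\beta(\inj(X)),\qquad\beta(r):=\frac{3}{4\pi}\bigl(1-\cosh^{-6}(r/2)\bigr)^{-1}.
\end{equation}

Define
\[q(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{(1-z\overline w)^2},\qquad u(z,w)=|q(z,w)|=\cosh^{-2}\frac{d(z,w)}2,\]
and abbreviate $u(z)=u(0,z)=1-|z|^2$. Then $\overline{q(z,w)}=q(w,z)$, and
\begin{equation}\label{eq:cov}
q(\gamma z,\gamma w)\,j_\gamma(z)\overline{j_\gamma(w)}=q(z,w)\qquad(\gamma\in\Aut(\D)).
\end{equation}
In polar coordinates one finds
\begin{equation}\label{eq:us}
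\int_\D u^s=\frac{4\pi}{s-1}\qquad(s>1).
\end{equation}
The mean value property at the origin, together with \eqref{eq:cov} and \eqref{eq:us}, gives the classical reproducing formula
\begin{equation}\label{eq:repr}
\phi(p)=\frac{2k-1}{4\pi}\int_\D q(p,z)^k\phi(z)\,dA(z)\qquad(\phi\in H_k).
\end{equation}

For $p\in\D$, consider the Poincar\'e series
\[\theta_p(z)=\frac3{4\pi}\sum_{\gamma\in\Gamma}q(\gamma z,p)^2j_\gamma(z)^2,\]
which belongs to $H_2$. If $\psi$ has weight $2$ and is integrable on $X$, unfolding gives
\begin{equation}\label{eq:unfold}
\int_X\psi\,\overline{\theta_p}=\frac3{4\pi}\int_\D q(p,z)^2\psi(z)\,dA(z).
\end{equation}
By \eqref{eq:repr}, $\theta_p$ therefore represents evaluation at $p$ on $H_2$. Hence, for any orthonormal basis $\{\phi_i\}$ of $H_2$,
\begin{equation}\label{eq:theta}
\theta_p(z)=\sum_i\phi_i(z)\overline{\phi_i(p)},\qquad\theta_p(p)=\|\theta_p\|^2=B_2(p).
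\end{equation}
We put $\mu_p=\overline{\theta_p}$. The complex line spanned by $\mu_p$ depends only on the image of $p$ in $X$. Since $\theta_0=\frac3\pi\rho^{-1}\sum_\gamma(\gamma')^2$, the differential $\mu_0$ is a multiple of the one used in \cite{WW18}.

\subsection{The operator $D$.}
On $\D$, the operator $D=-2(\Delta-2)^{-1}$ has the kernel
\[G(z,w)=\frac1\pi\Bigl(\cosh r\,\ln\coth\frac r2-1\Bigr)=\frac1\pi\sum_{m\geq1}\frac{\cosh^{-2m}r}{2m+1},\qquad r=d(z,w).\]
It is positive and decreasing in $r$, it is $O(e^{-2r})$ as $r\to\infty$, and $\int_\D G(z,\cdot)=1$. On $X$ the kernel of $D$ is $G_X(z,w)=\sum_{\gamma\in\Gamma}G(z,\gamma w)$. On $L^2(X)$ the operator $D$ is self-adjoint, with $0\leq D\leq1$ and $D(1)=1$.

\begin{lemma}\label{lem:integrals}
We have
\[\int_\D G(0,z)u(z)^4\,dA=\frac49,\qquad\int_\D G(0,z)|z|^2u(z)^4\,dA=\frac1{24},\]
\[\iint_{\D\times\D}G(z,w)u(z)^4u(w)^4=\frac{44\pi}{135}.\]
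\end{lemma}

\begin{proof}
Differentiation gives $\Delta u^s=s(s-1)u^s-s^2u^{s+1}$. Thus
\[(\Delta-2)(u^2+u^3)=-9u^4,\qquad(\Delta-2)u^4=10u^4-16u^5.\]
It follows that on the disk
\[D(u^4)=\tfrac29(u^2+u^3),\qquad16D(u^5)=10D(u^4)+2u^4.\]
At the origin these give $D(u^4)(0)=\frac49$ and $D(u^5)(0)=\frac{29}{72}$. Since $|z|^2u^4=u^4-u^5$, the first two formulas follow. By \eqref{eq:us}, the third integral equals $\frac29\int_\D(u^6+u^7)=\frac{8\pi}9(\frac15+\frac16)=\frac{44\pi}{135}$.
\end{proof}

\subsection{The Weil-Petersson curvature tensor.}
Tromba \cite{Tro86} and Wolpert \cite{Wol86} proved that
\begin{equation}\label{eq:TW}
R_{i\bar jk\bar l}=\int_XD(\mu_i\overline{\mu_j})\,\mu_k\overline{\mu_l}+\int_XD(\mu_i\overline{\mu_l})\,\mu_k\overline{\mu_j}.
\end{equation}

\subsubsection{Sectional curvatures.}
Regard an element of $H_2\otimes H_2$ as a function $\Phi(z,w)$, with the norm of $L^2(X\times X)$. Define
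\[\E(\Phi)=\iint_{X\times X}G_X|\Phi|^2=\iint_{\F\times\D}G|\Phi|^2,\qquad\Lambda(X)=\max_{\|\Phi\|=1}\E(\Phi).\]
Note that $\E(\phi\otimes\psi)=\int_XD(|\phi|^2)|\psi|^2$. By \eqref{eq:TW},
\begin{equation}\label{eq:K}
K(\overline\phi)=-\frac{2\,\E(\phi\otimes\phi)}{\|\phi\|^4}.
\end{equation}

Suppose that a real plane $P$ is spanned by $\mu$ and $\nu$, where $\|\mu\|=\|\nu\|=1$ and $\re\int_X\mu\overline\nu=0$. Then (see \cite{Wol86} or \cite[Section 3]{Teo09})
\[K(P)=\re\int_XD(\mu\overline\nu)\,\mu\overline\nu-\frac12\int_XD(\mu\overline\nu)\,\overline\mu\nu-\frac12\int_XD(|\mu|^2)|\nu|^2.\]
We have $2|\mu(z)\nu(z)\mu(w)\nu(w)|\leq|\mu(z)\nu(w)|^2+|\mu(w)\nu(z)|^2$, and $G_X$ is positive and symmetric. So each of the three integrals has modulus at most $\E(\overline\mu\otimes\overline\nu)$. This is Wolpert's estimate, and it gives
\begin{equation}\label{eq:KP}
K(P)\geq-2\Lambda(X).
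\end{equation}

\subsubsection{The curvature operator.}
Let $\mu_i=\overline{\phi_i}$ be a unitary basis, let $e_i$ be the real unit vector in the direction $\mu_i$, and let $\mathbf J$ be the complex structure. As on any K\"ahler manifold, $\Q$ vanishes on the $\mathbf J$-anti-invariant two-vectors. The $\mathbf J$-invariant two-vectors are isometric to the Hermitian matrices with the Hilbert-Schmidt norm, and $\sum a_i\,e_i\wedge\mathbf Je_i$ corresponds to the diagonal matrix with entries $a_i$. On a Hermitian matrix $(a_{ij})$, the quadratic form of $\Q$ takes the value $-\sum R_{i\bar jk\bar l}\,a_{ij}a_{kl}$. Consequently
\begin{equation}\label{eq:traces}
\Sca(X)=\Tr\Q=-\sum_{i,j}R_{i\bar ij\bar j},\qquad\Tr\Q^2=\sum_{i,j,k,l}|R_{i\bar jk\bar l}|^2.
\end{equation}

Every $\mathbf J$-invariant two-vector has the form $\omega=\sum a_i\,e_i\wedge\mathbf Je_i$ in a suitable unitary basis. Put
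\[A(z,w)=\sum_ia_i\,\phi_i(w)\overline{\phi_i(z)},\qquad h(z)=A(z,z).\]
Then $\|\omega\|^2=\sum a_i^2=\iint_{X\times X}|A|^2$, and \eqref{eq:TW} gives
\begin{equation}\label{eq:Q}
-\langle\Q\omega,\omega\rangle=\sum_{i,j}a_ia_jR_{i\bar ij\bar j}=\int_XD(h)\,h+\int_XD\bigl(|A(z,\cdot)|^2\bigr)(z)\,dA(z).
\end{equation}

\part{Sectional curvatures}

\section{A sharp inequality for the operator $D$}\label{s:ineq}

Let $\mathcal A$ be the space of bounded functions $\Phi$ on $\D\times\D$ for which $\rho(z)\rho(w)\Phi(z,w)$ is holomorphic. It contains $H_2\otimes H_2$. We begin with a reproducing formula in which the two variables are coupled by $G$.

\begin{lemma}\label{lem:mean}
For $\Phi\in\mathcal A$ and $p\in\D$,
\[\iint_{\D\times\D}G(z,w)\,q(p,z)^2q(p,w)^2\,\Phi(z,w)=\frac{44\pi}{135}\,\Phi(p,p).\]
\end{lemma}

\begin{proof}
The integral converges absolutely, because $\int_\D G(z,\cdot)=1$ and $u^2$ is integrable. Choose $\sigma\in\Aut(\D)$ with $\sigma(0)=p$, and replace $\Phi$ by $\Phi(\sigma z,\sigma w)j_\sigma(z)^2j_\sigma(w)^2\in\mathcal A$. By \eqref{eq:cov}, this reduces the claim to the case $p=0$.

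Write $\Phi=u(z)^2u(w)^2f(z,w)$ with $f$ holomorphic. The integral becomes $\iint G(z,w)u(z)^4u(w)^4f(z,w)$. The factor multiplying $f$ is invariant under $(z,w)\mapsto(e^{it}z,e^{it}w)$, and the mean of $f(e^{it}z,e^{it}w)$ over $t$ is $f(0,0)=\Phi(0,0)$. Now apply Lemma \ref{lem:integrals}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $0\neq\Phi\in H_2\otimes H_2$, and define $F\in H_4$ by $F(p)=\Phi(p,p)$. Then
\[\E(\Phi)>\frac{77}{135}\,\|F\|^2.\]
In particular, $\int_XD(|\mu|^2)|\mu|^2>\frac{77}{135}\int_X|\mu|^4$ for every nonzero harmonic Beltrami differential $\mu$.
\end{proposition}

\begin{proof}
Let $\mathcal A^\Gamma$ consist of those $\Xi\in\mathcal A$ that satisfy
\[\Xi(\gamma z,\gamma w)j_\gamma(z)^2j_\gamma(w)^2=\Xi(z,w)\qquad(\gamma\in\Gamma).\]
Give it the inner product $(\Xi_1,\Xi_2)=\iint_{\F\times\D}G\,\Xi_1\overline{\Xi_2}$. Then $\Phi\in\mathcal A^\Gamma$ and $(\Phi,\Phi)=\E(\Phi)$. Define
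\[\Psi(z,w)=\frac7{4\pi}\int_\D q(z,p)^2q(w,p)^2F(p)\,dA(p).\]
Since $F$ is bounded and $u^2$ is integrable, $\Psi$ is bounded. The function $\rho(z)q(z,p)^2$ is holomorphic in $z$, and it is $O(u(p)^2)$ locally uniformly in $z$. Hence $\Psi\in\mathcal A$. By \eqref{eq:cov} we have $\Psi\in\mathcal A^\Gamma$, and by \eqref{eq:repr} with $k=4$ we have $\Psi(p,p)=F(p)$.

For any $\Xi\in\mathcal A^\Gamma$,
\[(\Xi,\Psi)=\frac7{4\pi}\int_{z\in\F}\int_{w\in\D}\int_{p\in\D}G(z,w)\,q(p,z)^2q(p,w)^2\,\Xi(z,w)\overline{F(p)}.\]
This integral converges absolutely, since $\int_\D u(p,z)^2dA(p)=4\pi$ and $\int_\D G(z,\cdot)=1$. Its integrand is invariant under the diagonal action of $\Gamma$ on $\D^3$. We may therefore replace the fundamental domain $\{z\in\F\}$ for that action by $\{p\in\F\}$. Lemma \ref{lem:mean} then gives
\[(\Xi,\Psi)=\frac7{4\pi}\cdot\frac{44\pi}{135}\int_\F\Xi(p,p)\overline{F(p)}=\frac{77}{135}\int_\F\Xi(p,p)\overline{F(p)}.\]
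Taking $\Xi=\Phi$ and $\Xi=\Psi$, we obtain $(\Phi,\Psi)=(\Psi,\Psi)=\frac{77}{135}\|F\|^2$. Therefore
\[\E(\Phi)=\frac{77}{135}\|F\|^2+(\Phi-\Psi,\Phi-\Psi).\]

It remains to see that $\Phi\neq\Psi$. Any $p$ is at distance at least $d(z,w)/2$ from one of $z$ and $w$, so
\[u(z,p)^2u(w,p)^2\leq\cosh^{-4}\bigl(d(z,w)/4\bigr)\,\bigl(u(z,p)^2+u(w,p)^2\bigr).\]
Thus $\Psi(z,w)\to0$ as $d(z,w)\to\infty$. On the other hand, $\Phi\neq0$ and $|\Phi(z,\gamma w)|=|\Phi(z,w)|$ for all $\gamma\in\Gamma$. So $\Phi\neq\Psi$, and the inequality is strict. The last assertion is the case $\Phi=\overline\mu\otimes\overline\mu$.
\end{proof}

\section{Holomorphic lines on an arbitrary surface}\label{s:main}

We prove a more precise form of Theorem \ref{thm:main}: the bound already holds on average over the lines spanned by the $\mu_p$.

\begin{theorem}\label{thm:average}
For every $X\in\Teich(S_g)$ and every $p\in X$,
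\begin{equation}\label{eq:pointwise}
K(\mu_p)<-\frac{154}{135}\cdot\frac{B_2(p)^2}{B_4(p)}.
\end{equation}
Consequently,
\[\frac1{\Area(X)}\int_XK(\mu_p)\,dA(p)<-\frac{11}{30\pi}.\]
\end{theorem}

\begin{proof}
Let $\phi=\theta_p/\|\theta_p\|$. By \eqref{eq:theta}, $|\phi(p)|^2=B_2(p)$. Applying \eqref{eq:B} to $\phi^2\in H_4$ gives
\[B_2(p)^2=|\phi(p)^2|^2\leq B_4(p)\,\|\phi^2\|^2.\]
By \eqref{eq:K} and Proposition \ref{prop:key}, $K(\mu_p)<-\frac{154}{135}\|\phi^2\|^2$. This proves \eqref{eq:pointwise}.

Next, the Cauchy-Schwarz inequality and \eqref{eq:RR} give
\[\frac1{\Area(X)}\int_X\frac{B_2^2}{B_4}\geq\frac{\bigl(\int_XB_2\bigr)^2}{\Area(X)\int_XB_4}=\frac{9(g-1)^2}{4\pi(g-1)\cdot7(g-1)}=\frac9{28\pi}.\]
Finally, $\frac{154}{135}\cdot\frac9{28\pi}=\frac{11}{30\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:average}, some $p\in X$ has $K(\mu_p)<-\frac{11}{30\pi}$.
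\end{proof}

\begin{remark}
By \cite{TT06}, formula \eqref{eq:TW} also holds on the universal Teichm\"uller space, with $\D$ in place of $X$. Lemma \ref{lem:integrals} shows that the holomorphic sectional curvature there in the direction $(1-|z|^2)^2$ is
\[-2\Bigl(\frac3{4\pi}\Bigr)^2\frac{44\pi}{135}=-\frac{11}{30\pi}.\]
So Theorem \ref{thm:main} says that every closed surface has a direction more negatively curved than this model direction on the disk.
\end{remark}

\section{Sectional curvatures on thick surfaces}\label{s:thick}

In this section $\iota=\inj(X)\geq1$. The letter $C$ and the $O$-notation refer to absolute constants. By \eqref{eq:teo},
\begin{equation}\label{eq:Bthick}
\sup_XB_2\leq\frac3{4\pi}+Ce^{-\iota}.
\end{equation}
In view of \eqref{eq:KP}, our task is to bound $\Lambda(X)$ from above.

\subsection{Two estimates.}
The first lemma says that $D(|\psi|^2)$ can be large at a point only if $\psi$ itself is large there.

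\begin{lemma}\label{lem:local}
For $\psi\in H_2$ and $p\in X$,
\[D(|\psi|^2)(p)\leq\Bigl(\frac1{8\pi}+Ce^{-\iota}\Bigr)\|\psi\|^2+\frac5{18}|\psi(p)|^2.\]
\end{lemma}

\begin{proof}
Conjugate $\Gamma$ so that $p$ lifts to $0$, and write $\psi=u^2\sum_{l\geq0}c_lz^l$. Then $|c_0|=|\psi(p)|$. Let $U$ be the open ball of radius $\iota$ about $0$, which embeds in $X$, and set
\[m_l=\int_U|z|^{2l}u^4,\qquad t_l=\int_UG(0,z)|z|^{2l}u^4.\]
By orthogonality on circles,
\[\sum_l|c_l|^2m_l\leq\|\psi\|^2,\qquad\int_UG(0,z)|\psi|^2=\sum_l|c_l|^2t_l.\]

Put $\tau=t_1/m_1$. For $l\geq1$, the function $|z|^{2l-2}$ is nondecreasing in $|z|$, while $G(0,z)$ is decreasing. Chebyshev's integral inequality for the measure $|z|^2u^4\,dA$ on $U$ therefore gives $t_l\leq\tau m_l$. Hence
\[\int_UG(0,z)|\psi|^2\leq\tau\|\psi\|^2+(t_0-\tau m_0)|\psi(p)|^2.\]
By \eqref{eq:us} and Lemma \ref{lem:integrals}, the numbers $m_0,m_1,t_0,t_1$ equal $\frac{4\pi}3,\frac\pi3,\frac49,\frac1{24}$ respectively, up to errors $O(e^{-\iota})$. Also $m_1$ is bounded away from zero, since $\iota\geq1$. Thus
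\[\tau=\frac1{8\pi}+O(e^{-\iota}),\qquad t_0-\tau m_0=\frac5{18}+O(e^{-\iota}).\]
Finally, $\sup|\psi|^2\leq C\|\psi\|^2$ by \eqref{eq:Bthick}, and $\int_{\D\setminus U}G(0,\cdot)\leq Ce^{-\iota}$. So the error in the coefficient of $|\psi(p)|^2$, and the integral of $G(0,\cdot)|\psi|^2$ over $\D\setminus U$, each contribute at most $Ce^{-\iota}\|\psi\|^2$.
\end{proof}

The second lemma controls the nontrivial deck transformations. Write
\[G'(z,w)=G_X(z,w)-G(z,w)=\sum_{\gamma\neq1}G(z,\gamma w).\]

\begin{lemma}\label{lem:orbit}
For all $p,z\in\D$,
\begin{equation}\label{eq:orbit}
\sum_{\gamma\in\Gamma}u(p,\gamma z)^{3/2}\leq C,\qquad\sum_{\gamma\neq1}u(p,\gamma p)^{3/2}\leq Ce^{-\iota}.
\end{equation}
Moreover, for all $p\in\D$,
\begin{equation}\label{eq:Gprime}
\iint_{\D\times\D}u(p,z)^2u(p,w)^2G'(z,w)\leq Ce^{-\iota}.
\end{equation}
\end{lemma}

\begin{proof}
The unit balls about the points of an orbit are disjoint, and $u(p,\cdot)$ varies by a bounded factor on each of them. So the first sum is at most $C\int_\D u^{3/2}$. Since $d(p,\gamma p)\geq2\iota$ for $\gamma\neq1$, the second sum is at most $C\int_{2\iota-1}^\infty e^{-3r/2}\sinh r\,dr$. This proves \eqref{eq:orbit}.

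Next we bound a circular mean. Let $t=\tanh(r/2)$ and $y\in\D$. On the circle $|z|=t$ we have $|1-z\overline y|\geq1-t$, and the mean of $|1-z\overline y|^{-2}$ is $(1-t^2|y|^2)^{-1}\leq(1-t^2)^{-1}$. Hence the mean of $u(z,y)^{3/2}$ over this circle is at most
\[u(0,y)^{3/2}\,\frac{(1-t^2)^{3/2}}{(1-t)(1-t^2)}=e^{r/2}\,u(0,y)^{3/2}.\]
Both $G$ and $u^2$, as functions of the distance $r$, are integrable against $e^{r/2}\sinh r\,dr$. By invariance it follows that
\begin{align*}
\int_\D G(z,w)u(w,y)^{3/2}\,dA(w)&\leq Cu(z,y)^{3/2},\\
\int_\D u(p,z)^2u(z,y)^{3/2}\,dA(z)&\leq Cu(p,y)^{3/2}.
\end{align*}
Using $u^2\leq u^{3/2}$ and applying these in turn with $y=\gamma p$, we get
\begin{align*}
\iint_{\D\times\D}u(p,z)^2G(z,\gamma w)u(w,p)^2&=\iint_{\D\times\D}u(p,z)^2G(z,w)u(w,\gamma p)^2\\
&\leq Cu(p,\gamma p)^{3/2}.
\end{align*}
Summing over $\gamma\neq1$ and using \eqref{eq:orbit} proves \eqref{eq:Gprime}.
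\end{proof}

\subsection{The top eigenvalue of $\E$.}

\begin{proposition}\label{prop:Lambda}
If $\iota=\inj(X)\geq1$, then
\[\frac{11}{60\pi}<\Lambda(X)\leq\frac{11}{60\pi}+Ce^{-\iota/2}.\]
\end{proposition}

\begin{proof}
The lower bound follows from Theorem \ref{thm:main} and \eqref{eq:K}. For the upper bound, write $\Lambda=\Lambda(X)$. Choose $\Phi\in H_2\otimes H_2$ with $\|\Phi\|=1$ and $\E(\Phi)=\Lambda$, and put $F(p)=\Phi(p,p)$. Each $\Phi(z,\cdot)$ belongs to $H_2$, and
\begin{equation}\label{eq:slices}
\Lambda=\int_XD\bigl(|\Phi(z,\cdot)|^2\bigr)(z)\,dA(z),\qquad\int_X\|\Phi(z,\cdot)\|^2\,dA(z)=1.
\end{equation}
In particular $\Lambda\leq\sup B_2\leq C$. So it suffices to treat the case where $\iota$ exceeds any given absolute constant.

\emph{Step 1: $\Phi$ has mass on the diagonal.} Lemma \ref{lem:local} and \eqref{eq:slices} give
\[\frac{11}{60\pi}<\Lambda\leq\frac1{8\pi}+Ce^{-\iota}+\frac5{18}\|F\|^2.\]
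Since $\frac{18}5(\frac{11}{60}-\frac18)=\frac{21}{100}$, for large $\iota$ we have
\begin{equation}\label{eq:mass}
\|F\|^2\geq\frac1{10\pi}.
\end{equation}

\emph{Step 2: the eigenvalue equation on the diagonal.} As $\Phi$ maximizes a Hermitian form on the unit sphere,
\[\iint_{X\times X}G_X\Phi\,\overline\Xi=\Lambda\iint_{X\times X}\Phi\,\overline\Xi\qquad(\Xi\in H_2\otimes H_2).\]
Take $\Xi=\theta_p\otimes\theta_p$. The right side is then $\Lambda F(p)$. The function $G_X\Phi$ is integrable on $X\times X$ and has weight $2$ in each variable, so we can apply \eqref{eq:unfold} twice on the left:
\[\Lambda F(p)=\Bigl(\frac3{4\pi}\Bigr)^2\iint_{\D\times\D}q(p,z)^2q(p,w)^2G_X(z,w)\Phi(z,w).\]
Now split $G_X=G+G'$. By Lemma \ref{lem:mean}, the term with $G$ equals $\frac{11}{60\pi}F(p)$. Therefore
\begin{equation}\label{eq:eigen}
\Bigl(\Lambda-\frac{11}{60\pi}\Bigr)F(p)=\Bigl(\frac3{4\pi}\Bigr)^2\iint_{\D\times\D}q(p,z)^2q(p,w)^2G'(z,w)\Phi(z,w).
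\end{equation}

\emph{Step 3: the error term.} Apply the Cauchy-Schwarz inequality to \eqref{eq:eigen}, and use \eqref{eq:Gprime} and $0\leq G'\leq G_X$. This gives
\begin{align*}
\Bigl(\Lambda-\frac{11}{60\pi}\Bigr)^2|F(p)|^2&\leq Ce^{-\iota}\iint_{\D\times\D}u(p,z)^2u(p,w)^2G_X|\Phi|^2\\
&=Ce^{-\iota}\iint_{X\times X}V(p,z)V(p,w)\,G_X|\Phi|^2,
\end{align*}
where $V(p,z)=\sum_\gamma u(p,\gamma z)^2$. We have $V\leq C$ by \eqref{eq:orbit}, and $\int_XV(p,z)\,dA(p)=4\pi$ by \eqref{eq:us}. Integrating over $p\in X$, we obtain
\[\Bigl(\Lambda-\frac{11}{60\pi}\Bigr)^2\|F\|^2\leq Ce^{-\iota}\,\E(\Phi)\leq Ce^{-\iota}.\]
Together with \eqref{eq:mass}, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Combine \eqref{eq:KP} with Proposition \ref{prop:Lambda}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
The first assertion follows from Theorems \ref{thm:main} and \ref{thm:sharp}. There is an absolute constant $c>0$ such that in every large genus some surface has $\inj(X)\geq c\ln g$; see Buser-Sarnak \cite{BS94}, or \cite[Theorem 1.1]{KS24} for an explicit value. Applying Theorem \ref{thm:sharp} to these surfaces gives the second assertion for any $\delta<c/2$.
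\end{proof}

\begin{remark}
The analogue of $\theta_p$ in weight $k$ gives
\[B_k(p)=\frac{2k-1}{4\pi}\sum_{\gamma\in\Gamma}q(\gamma p,p)^kj_\gamma(p)^k.\]
For $k=2$ and $k=4$ this is $\frac{2k-1}{4\pi}+O(e^{-\iota})$, by \eqref{eq:orbit}. So \eqref{eq:pointwise} and Theorem \ref{thm:sharp} show that $K(\mu_p)=-\frac{11}{30\pi}+O(e^{-\iota/2})$ for every $p$. The holomorphic line constructed by Wolf and Wu is thus asymptotically a plane of least curvature.
\end{remark}

\part{The curvature operator}

\section{The scalar curvature and the least eigenvalue}\label{s:operator}

We first improve the constant $\frac13$ in Wolf's inequality \cite[Lemma 5.1]{Wolf12}. The proof uses the same Taylor expansion as Teo's proof of \eqref{eq:teo}.

\begin{lemma}\label{lem:49}
If $0\neq\psi\in H_2$, then $D(|\psi|^2)>\frac49|\psi|^2$ everywhere on $X$.
\end{lemma}

\begin{proof}
Move the point in question to $0$ and write $\psi=u^2\sum_lc_lz^l$. By orthogonality on circles and Lemma \ref{lem:integrals},
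\[D(|\psi|^2)(0)=\sum_l|c_l|^2\int_\D G(0,z)|z|^{2l}u^4\geq\frac49|c_0|^2=\frac49|\psi(0)|^2.\]
Equality would force $\psi=c_0u^2$. This is impossible, because $|\psi|$ is $\Gamma$-invariant and not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
In \eqref{eq:Q} take all $a_i=1$. Then $\|\omega\|^2=3g-3$, and $\langle\Q\omega,\omega\rangle=\Sca(X)$ by \eqref{eq:traces}. This gives $\lambda_{\min}(X)\leq\Sca(X)/(3g-3)$.

For this $\omega$ we have $A(z,\cdot)=\theta_z$ and $h=B_2$. So \eqref{eq:Q}, \eqref{eq:theta} and Lemma \ref{lem:49} give
\[-\Sca(X)>\int_XD(B_2)B_2+\frac49\int_XB_2^2.\]
Since $D$ is a nonnegative self-adjoint operator fixing the constants, each of the two integrals is at least
\begin{equation}\label{eq:B2}
\frac{\bigl(\int_XB_2\bigr)^2}{\Area(X)}=\frac{9(g-1)}{4\pi}.
\end{equation}
Hence $-\Sca(X)>\frac{13}9\cdot\frac{9(g-1)}{4\pi}=\frac{13}{12\pi}(3g-3)$.

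For the lower bound, let $\omega$ be any $\mathbf J$-invariant two-vector of unit length, with $A$ and $h$ as in \eqref{eq:Q}. By the Cauchy-Schwarz inequality, $h^2\leq B_2\sum_ia_i^2|\phi_i|^2$. Therefore
\begin{equation}\label{eq:h}
\int_XD(h)\,h\leq\int_Xh^2\leq\sup_XB_2.
\end{equation}
Suppose that $\iota=\inj(X)\geq1$. Apply Lemma \ref{lem:local} to $\psi=A(z,\cdot)$ at the point $z$, and integrate over $z$. With \eqref{eq:Q}, \eqref{eq:h} and \eqref{eq:Bthick}, this yields
\begin{align*}
-\langle\Q\omega,\omega\rangle&\leq\frac1{8\pi}+Ce^{-\iota}+\Bigl(1+\frac5{18}\Bigr)\int_Xh^2\\
&\leq\frac1{8\pi}+\frac{23}{18}\cdot\frac3{4\pi}+Ce^{-\iota}=\frac{13}{12\pi}+Ce^{-\iota}.\qedhere
\end{align*}
\end{proof}

\section{The $\ell^p$-norms of the curvature operator}\label{s:lp}

Proposition \ref{prop:key} applies to all two-tensors. We use it here to bound many eigenvalues at once.

\begin{proof}[Proof of Theorem \ref{thm:lp}]
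Let $S$ be the symmetrization on $H_2\otimes H_2$. Let $T$ be the nonnegative operator on $H_2\otimes H_2$ with $\langle T\Phi,\Phi\rangle=2\E(S\Phi)$. The form $\E$ is unchanged when the two variables are exchanged, so \eqref{eq:TW} reads
\[R_{i\bar jk\bar l}=\langle T(\phi_j\otimes\phi_l),\phi_i\otimes\phi_k\rangle.\]
By \eqref{eq:traces}, $\Tr\Q^2=\Tr T^2$.

Let $M:H_2\otimes H_2\to H_4$ be restriction to the diagonal. Since $MS=M$, Proposition \ref{prop:key} gives $T\geq\frac{154}{135}M^*M$. For operators $0\leq T_0\leq T$ one has $\Tr T_0^2\leq\Tr T_0T\leq\Tr T^2$. The operator $M^*M$ has rank at most $\dim H_4=7(g-1)$, and by \eqref{eq:B2},
\[\Tr M^*M=\sum_{i,k}\int_X|\phi_i\phi_k|^2=\int_XB_2^2\geq\frac{9(g-1)}{4\pi}.\]
Therefore
\[\Tr\Q^2\geq\Bigl(\frac{154}{135}\Bigr)^2\frac{(\Tr M^*M)^2}{7(g-1)}\geq a(g-1),\qquad a:=7\Bigl(\frac{11}{30\pi}\Bigr)^2.\]
This is the first assertion.

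Now suppose that $\inj(X)\geq\epsilon$, and put $b=2\beta(\epsilon)$. For a unit two-vector, both terms on the right of \eqref{eq:Q} lie between $0$ and $\sup B_2$: use \eqref{eq:h} for the first and \eqref{eq:B} for the second. By \eqref{eq:teo} and Theorem \ref{thm:operator}, the eigenvalues $\lambda_i$ of $\Q$ thus satisfy
\[-b\leq\lambda_i\leq0,\qquad\sum_i|\lambda_i|=-\Sca(X)\leq3(g-1)b.\]
These inequalities give $\|\Q\|_{\ell^p}(X)\leq b(3g)^{1/p}$, which is the upper bound of \cite{WW18} up to the constant.

Let $N$ be the number of eigenvalues with $|\lambda_i|\geq\frac a{6b}$. Then
\[a(g-1)\leq\sum_i\lambda_i^2\leq Nb^2+\frac a{6b}\cdot3(g-1)b,\]
so $N\geq\frac{a(g-1)}{2b^2}\geq\frac{ag}{4b^2}$. Since $\|\Q\|_{\ell^p}(X)\geq\frac a{6b}N^{1/p}$, the remaining assertions hold once $c(\epsilon)$ is chosen small enough.
\end{proof}

\begin{thebibliography}{KMP21}

\bibitem[Bon22]{Bon22} J. Bonifacio, \emph{Bootstrapping closed hyperbolic surfaces}, J. High Energy Phys. 03 (2022), 093.

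\bibitem[BW21]{BW21} M. Bridgeman and Y. Wu, \emph{Uniform bounds on harmonic Beltrami differentials and Weil-Petersson curvatures}, J. Reine Angew. Math. 770 (2021); arXiv:1908.02535.

\bibitem[BS94]{BS94} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994), 27--56.

\bibitem[HZ24]{HZ24} R. van Haastrecht and G. Zhang, \emph{Wehrl inequalities for matrix coefficients of holomorphic discrete series}, arXiv:2412.18382.

\bibitem[Hua07]{Hua07} Z. Huang, \emph{The Weil-Petersson geometry on the thick part of the moduli space of Riemann surfaces}, Proc. Amer. Math. Soc. 135 (2007), 3309--3316.

\bibitem[KS24]{KS24} M. G. Katz and S. Sabourau, \emph{Logarithmic systolic growth for hyperbolic surfaces in every genus}, arXiv:2407.02041.

\bibitem[KMP21]{KMP21} P. Kravchuk, D. Maz\'a\v{c} and S. Pal, \emph{Automorphic spectra and the conformal bootstrap}, arXiv:2111.12716.

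\bibitem[LS21]{LS21} E. H. Lieb and J. P. Solovej, \emph{Wehrl-type coherent state entropy inequalities for $SU(1,1)$ and its $AX+B$ subgroup}, in: Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021.

\bibitem[Rep78]{Rep78} J. Repka, \emph{Tensor products of unitary representations of $SL_2(\mathbb R)$}, Amer. J. Math. 100 (1978), 747--774.

\bibitem[TT06]{TT06} L. A. Takhtajan and L.-P. Teo, \emph{Weil-Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. 183 (2006), no. 861.

\bibitem[Teo09]{Teo09} L.-P. Teo, \emph{The Weil-Petersson geometry of the moduli space of Riemann surfaces}, Proc. Amer. Math. Soc. 137 (2009); arXiv:0807.1429.

\bibitem[Tro86]{Tro86} A. J. Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric}, Manuscripta Math. 56 (1986), 475--497.

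\bibitem[Wolf12]{Wolf12} M. Wolf, \emph{The Weil-Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. 91 (2012), 129--169.

\bibitem[WW18]{WW18} M. Wolf and Y. Wu, \emph{Uniform bounds for Weil-Petersson curvatures}, Proc. Lond. Math. Soc. 117 (2018); arXiv:1501.03245. Theorem numbers refer to the arXiv version.

\bibitem[Wol86]{Wol86} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986), 119--145.

\bibitem[Wu14]{Wu14} Y. Wu, \emph{The Riemannian sectional curvature operator of the Weil-Petersson metric and its application}, J. Differential Geom. 96 (2014), 507--530.

\bibitem[Wu17]{Wu17} Y. Wu, \emph{On the Weil-Petersson curvature of the moduli space of Riemann surfaces of large genus}, Int. Math. Res. Not. (2017); arXiv:1508.00643.

\end{thebibliography}

\end{document}
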